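\documentclass[preprint,1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{ex}{Example}
\newtheorem{exs}[ex]{Examples}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{frontmatter}
\title{Regular braces and their set-theoretic solutions of the Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{regular brace} consists of a regular $\star$-semigroup $(S,\circ,{}^-)$ and a semigroup $(S,+)$, with a chosen inverse $-a$ of each element $a$, such that $a\circ(b+c)=a\circ b-a+a\circ c$. We prove that
\[
r(a,b)=\left(a\circ(a^-+b),\ (a^-+b)^-\circ b\right)
\]
solves the Yang-Baxter equation as soon as the product of its two components is $a\circ b$. This condition is also necessary when $(S,\circ)$ is inverse, though not in general. The result extends the known theorems on weak braces, weak $\star$-braces, strong semi-braces, and inverse braces. For an arbitrary inverse brace, $r$ is a solution if and only if $a\mapsto a\circ a^-$ is additive, and then it is the solution of a weak brace. The same inverse braces carry a second solution, which comes from a weak brace only if $S$ is one. No functorial construction extends the solutions of braces to all inverse braces.
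\end{abstract}
\end{frontmatter}

\section*{Introduction}

The Yang-Baxter equation originates in the works of Yang \cite{Ya67} and Baxter \cite{Ba72}, and its study on sets was proposed by Drinfel'd \cite{Dr92}. By a \emph{solution} on a set $S$ we mean a map $r:S\times S\to S\times S$ such that
\[
r_{12}\,r_{23}\,r_{12}=r_{23}\,r_{12}\,r_{23},\qquad\text{where } r_{12}=r\times\id_S,\quad r_{23}=\id_S\times r .
\]
Many solutions come from Rump's braces \cite{Ru07} and from the skew braces of Guarnieri and Vendramin \cite{GuVe17}. These are sets with two group operations, $+$ and $\circ$, linked by a distributive law.

\noindent\textbf{Convention.} We write $ab$ for $a\circ b$ and $a^-$ for the multiplicative inverse of $a$. Products are computed before sums.

\noindent The law in question and the associated map are
\begin{gather}
a(b+c)=ab-a+ac,\tag{D}\label{D}\\
r(a,b)=(\sigma_a(b),\rho_b(a)):=\left(a(a^-+b),\ (a^-+b)^-b\right).\label{map}
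\end{gather}

Catino, Mazzotta, Miccoli, and Stefanelli replaced the two groups by inverse semigroups satisfying \eqref{D} and $aa^-=-a+a$, and called the resulting structure a \emph{weak brace}. Their main theorem \cite[Theorem 11]{CMMS22} states that $r$ is then a solution. A key step of their proof is the identity
\begin{equation}
\sigma_a(b)\,\rho_b(a)=ab,\tag{P}\label{P}
\end{equation}
whose role for groups goes back to Lu, Yan, and Zhu \cite{LuYZ00}.

That theorem has been extended in two directions. Liu and Wang \cite{LiWa25} kept both axioms and allowed both semigroups to be regular $\star$-semigroups, obtaining \emph{weak $\star$-braces}. Catino, Mazzotta, and Tieni \cite{CMT26} kept the inverse semigroups and removed the axiom $aa^-=-a+a$, obtaining \emph{inverse braces}. Under the hypothesis
\begin{equation}
\sigma_{ab}=\sigma_a\sigma_b,\tag{I}\label{I}
\end{equation}
they proved that $r'(a,b):=(\sigma_a(b),\sigma_a(b)^-ab)$ is a solution if and only if
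\begin{equation}
\sigma_a(b)\,\sigma_a(b)^-=ab(ab)^-.\tag{II}\label{II}
\end{equation}
A parallel line of research concerns semi-braces \cite{CaCoSt17,JeAr19}, whose multiplicative semigroup is a group. Wang \cite{Wa26b} showed that those for which $r$ is a solution, the \emph{strong} ones, satisfy \eqref{D} for a suitable choice of additive inverses.

\smallskip

The purpose of this paper is to prove one theorem extending all these constructions, and to determine its exact range when the multiplication is inverse. We only assume that $(S,+)$ is regular, that $(S,\circ)$ is a regular $\star$-semigroup, and that \eqref{D} holds. Theorem~\ref{main} shows that the two-variable identity \eqref{P} implies the Yang-Baxter equation. The two are equivalent for a class of multiplicative semigroups containing all the inverse ones and those of weak $\star$-braces. An example of order $8$ shows that some such restriction is needed. The inverse semi-braces of \cite{CaMaSt21} that do not satisfy \eqref{D} lie outside our scope.

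We then settle the case of inverse braces. We show that $r$, or $r'$, is a solution precisely when $a\mapsto aa^-$ is additive, and that this is equivalent to \eqref{II}. Hypothesis \eqref{I} turns out to be a consequence. Moreover, all the solutions so obtained, including those of \cite{CMT26}, are solutions of weak braces.

Finally, we attach to the same inverse braces another completely regular solution. It equals $r$ on weak braces and otherwise cannot be embedded in the solution of a weak brace. We close by proving that no functorial change of formula can cover all inverse braces.

\section{Basics on regular braces}

In this section, we introduce regular braces and the family of additive semigroups on which our proofs rest.

\medskip

A \emph{regular $\star$-semigroup} \cite{NoSc78} is a semigroup with a map $a\mapsto a^-$ such that $aa^-a=a$, $(a^-)^-=a$, and $(ab)^-=b^-a^-$. Inverse semigroups are examples; see \cite{Ho95} for their basic theory. A \emph{projection} is an element $e=ee=e^-$. We put
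\[
\pi(a):=aa^-,\qquad R_g:=\{a\in S\mid \pi(a)=g\}.
\]
The projections are the elements $\pi(a)$, and they are partially ordered by $e\le g\iff ge=e\iff eg=e$. We use freely that $\pi(ab)=a\pi(b)a^-$, that $aS=\pi(a)S$, and that $a\in gS$ if and only if $\pi(a)\le g$. Furthermore, $efef=ef$ for all projections $e,f$.

\begin{defin}
Let $(S,\circ,{}^-)$ be a regular $\star$-semigroup and $(S,+)$ a semigroup with a map $a\mapsto -a$ such that $a-a+a=a$ and $-a+a-a=-a$. If \eqref{D} holds for all $a,b,c\in S$, we call $S$ a \emph{regular (left) brace}, and \eqref{map} the \emph{map associated} to $S$.
\end{defin}

Since $\sigma_a(b)\rho_b(a)=a\,\pi(a^-+b)\,b$, identity \eqref{P} is equivalent to
\begin{equation}\label{Ppi}
\pi(x)\,\pi(x+y)\,\pi(y)=\pi(x)\,\pi(y)\qquad\text{for all }x,y\in S.
\end{equation}
Reversing the addition, as in \cite{KoTr20,CMMS22}, gives the \emph{opposite} regular brace $S^{op}$. Applying ${}^-$ to \eqref{Ppi} shows that $S^{op}$ satisfies \eqref{P} whenever $S$ does. Hence each statement below has a dual.

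\begin{exs}\label{exs}\hspace{1mm}
\begin{enumerate}
\item Inverse braces are the regular braces in which both semigroups are inverse.
\item A weak $\star$-brace is a regular brace in which $(S,+,-)$ is a regular $\star$-semigroup and $\pi(a)=-a+a$. It satisfies $ex=x+e$ and $e+x+y=e+x+e+y$ for every projection $e$; see \cite{LiWa25} or \cite[Lemma 2.9]{Wa26a}. Negating the second identity gives $x+y+e=x+e+y+e$. So, with $e=\pi(x)$, the left side of \eqref{Ppi} is $-y+e+y+e=-y+y+e=e\pi(y)$, and \eqref{P} holds.
\item Every semi-brace whose associated map is a solution is a regular brace, by \cite[Theorem 3.3 and the proof of Theorem 4.6]{Wa26b}. Here \eqref{P} is trivial.
\item Any regular $\star$-semigroup is a regular brace satisfying \eqref{P}, with $-a=a$ and either $a+b=a$ or $a+b=b$.
\end{enumerate}
\end{exs}

Let $S$ be a regular brace. For $a\in S$ and $x,y\in aS$, set
\[
x+_ay:=x-a+y,\qquad S_a:=(aS,+_a).
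\]
Operations of this form are familiar from sandwich semigroups \cite{Hi83} and trusses \cite{Br19}. By \eqref{D}, left multiplication by $a$ is a homomorphism from $(S,+)$ onto $S_a$, so $S_a$ is a regular semigroup. It also follows that
\begin{equation}\label{mult}
c(x+_ay)=cx+_{ca}cy\qquad(c\in S,\ x,y\in aS).
\end{equation}
\emph{Multiplying} an equality by $c$ will always mean multiplying on the left and using \eqref{D} or \eqref{mult}. Note that $a+_aa=a$ and $x+_aa+_ay=x+_ay$.

Let $g$ be a projection. Then $\gamma_g(x):=g+_gx+_gg$ defines a homomorphism from $S_g$ onto a monoid with identity $g$, and any inner term $x$ of a sum in $S_g$ may be replaced by $\gamma_g(x)$. We say that $x$ is \emph{neutral in $S_g$} if $\gamma_g(x)=g$. We say that $x$ is \emph{invertible in $S_g$} if $\gamma_g(x)$ is a unit of this monoid, and we denote the inverse of that unit by $x^\dagger$. The semigroup to which $\dagger$ refers will be that of the surrounding sum. For invertible $x$ we have
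\[
g+_gx+_gx^\dagger=g=x^\dagger+_gx+_gg,\qquad x+_gx^\dagger+_gx=x.
\]
The last equality holds because $x=x+_gx'+_gx$ for some $x'$, and necessarily $\gamma_g(x')=x^\dagger$. Finally, if $a\in gS$ and $x,y\in aS$, then $x+_ay\in gS$, whence
\begin{equation}\label{change}
x+_ay=g(x-a+y)=x+_gg(-a)+_gy.
\end{equation}

\begin{lemma}\label{inv}
Every $w\in R_g$ is invertible in $S_g$, and $x+_wy=x+_gw^\dagger+_gy$ for all $x,y\in gS$. In particular, $\sigma_w(b)=w^\dagger+_gwb$ for all $b\in S$.
\end{lemma}
\begin{proof}
By \eqref{change}, $x+_wy=x+_gv+_gy$ with $v=\gamma_g(g(-w))$. As $S_w$ is regular, there is $z$ with $g=g+_wz+_wg=v+_g\gamma_g(z)+_gv$, so $v$ is a unit. The equality $g+_ww+_wg=g+_wg$ reads $v+_g\gamma_g(w)+_gv=v$. Hence $\gamma_g(w)$ is the inverse of $v$. Lastly, $\sigma_w(b)=g+_wwb$.
\end{proof}

Thus, for $w,w'\in R_g$, the operations $+_w$ and $+_{w'}$ agree exactly when $\gamma_g(w)=\gamma_g(w')$. We call $a$ \emph{flat} if $+_a$ and $+_{\pi(a)}$ agree, that is, if $a$ is neutral in $S_{\pi(a)}$. In this case $a^-$ is flat too, since for $x,y\in a^-S$
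\[
x+_{a^-}y=a^-(ax+_{\pi(a)}ay)=a^-(ax+_aay)=x+_{a^-a}y.
\]
For projections $q$ and $g$, we write $q\preceq g$ if $q\le g$ and $g+_gq=g$.

\begin{lemma}\label{absorb}
Let $g$ be a projection, $k\in gS$, and $q=\pi(k)$.
\begin{enumerate}
\item If $g+_gk=k$, then $g+_gq=q$.
\item If $g+_gk=g$, then $q\preceq g$.
\item If $q\preceq g$, then $q+_gg=q$, the semigroup $S_q$ is a subsemigroup of $S_g$, and $\gamma_g\gamma_q=\gamma_g$ on $qS$.
\end{enumerate}
\end{lemma}
\begin{proof}
$1.$ Multiplying by $q$ gives $q+_qk=k$, so $q=k+_qk^\dagger$. Therefore $g-g+q=(g-g+k)-q+k^\dagger=q$.

$2.$ The element $k$ is neutral in $S_g$, so $k=k+_gg+_gk$. This gives $k=k+_gk$ and $k=k+_gg$. Multiplying by $q$, we get $k=k+_qk=k+_qq$. By \eqref{change}, $k=k+_gg(-q)+_gk$. Thus $g(-q)$ is neutral in $S_g$, and $+_q$ is the restriction of $+_g$. Hence $g=g+_gk=g+_gk+_gq=g+_gq$.

$3.$ The first two assertions were obtained in the proof of $2$, taking $k=q$. The third follows because $q$ is neutral in $S_g$.
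\end{proof}

\section{The solution associated to a regular brace}

In this section, we prove the main theorem. Up to and including Proposition~\ref{comp}, $S$ denotes a regular brace satisfying \eqref{P}.

\begin{lemma}\label{supp}
Let $g$ be a projection, $w\in R_g$, and $k\in gS$.
\begin{enumerate}
\item The set $R_g$ is closed under $+_g$ and $\dagger$. Moreover,
\[
\pi(k)\le\pi(w+_gk)=\pi(g+_gk),\qquad \pi(k)\le\pi(k+_gw)=\pi(k+_gg).
\]
\item If $q\preceq g$, then $g+_gqw=g+_gw$.
\item $\pi(k)\preceq\pi(g+_gk)$.
\item If $s\le g$ is a projection with $g+_gs=s$ and $k\in sS$, then $g+_gk=s+_sk$.
\end{enumerate}
\end{lemma}
\begin{proof}
$1.$ For $x,y\in gS$ we have $\pi(x+_gy)=g\pi(x+y)g$, so \eqref{Ppi} holds in $S_g$. Taking $(x,y)=(w,k)$ gives $\pi(k)\le\pi(w+_gk)$. In particular, $R_g$ is closed under $+_g$. Applying this to $d=w^-w$, we find $w^\dagger=g+_wg=w(w^-+_dw^-)\in wR_d\subseteq R_g$. The equality $\pi(w+_gk)=\pi(g+_gk)$ now follows from $w+_gk=w+_g(g+_gk)$ and $g+_gk=w^\dagger+_g(w+_gk)$. The rest is dual.

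$2.$ By $1$ and Lemma~\ref{absorb}, $\pi(q+_gw)=\pi(q+_gg)=q$. Hence $q+_gw=q(q+_gw)=q+_qqw=q+_gqw$. Now add $g$ on the left.

$3.$ Put $q=\pi(k)$ and $h=\pi(g+_gk)\ge q$. Since $h+_hk=h(g+_gk)=g+_gk$, we may replace $g$ by $h$ and assume that $v:=g+_gk\in R_g$. Then $v+_gv^\dagger=g$, so
\[
v+_vx=g+_gx\qquad\text{for all }x\in gS.
\]
In particular, $v+_vk=v$. Multiplying by $v^-$ gives $d+_dv^-k=d$, where $d=v^-v$. By Lemma~\ref{absorb}, $v^-qv=\pi(v^-k)\preceq d$. Part $2$, applied to $v^-\in R_d$, yields $d+_dv^-q=d+_dv^-$. Multiplying by $v$ gives $v+_vq=v+_vg$, that is, $g+_gq=g$.

$4.$ Put $p=\pi(k)$, $h=\pi(g+_gk)$, and $e=\pi(s+_sk)\le s$. By $3$, $p\preceq h$ and $p\preceq e$. Since $g+_g(s+_sk)=s+_sk$, Lemma~\ref{absorb} gives $g+_ge=e$, and so $h+_hhe=he$.

From $p\preceq e$ we get $p-e+p=p=p-e+e$. Multiplying by $h$, we obtain
\[
p+_hh(-e)+_hp=p=p+_hh(-e)+_hhe.
\]
As $p$ is neutral in $S_h$, so is $h(-e)$. Thus $p=p+_hhe$, and adding $h$ on the left gives $h=h+_hhe=he$. Therefore $h\le e\le s$, and $g+_gk=s(g+_gk)=s+_sk$.
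\end{proof}

The next lemma is trivial when $(S,\circ)$ is inverse. In general, it replaces the commutativity of idempotents.

\begin{lemma}\label{flat}
Let $s$ and $p$ be projections.
\begin{enumerate}
\item The product $sp$ is flat.
\item If $s,p\le g$, $s+_gg=s$, and $g+_gp=p$, then $sp=ps$.
\end{enumerate}
\end{lemma}
\begin{proof}
$1.$ We first show the following.
\begin{quote}
$(*)$ If $h=\pi(x+y)$, $e\in\{\pi(x),\pi(y)\}$, and $ehe=e$, then $eh$ is flat.
\end{quote}
By duality, let $e=\pi(x)$. Then $eh\in R_e$, $ehx=x$, and $ehy=ey$ by \eqref{Ppi}. So
\[
x+_e(eh)^\dagger+_eey=eh(x+y)=e(x+y)=x+_eey.
\]
This element and $x$ lie in $R_e$, hence $x$ and $ey$ are invertible in $S_e$. Applying $\gamma_e$ and cancelling gives $(eh)^\dagger=e$, which proves $(*)$.

Now let $e=sps$ and $f=psp$, so that $ef=sp$, $efe=e$, and $fef=f$. Put $t=e-e+f$ and $h=\pi(t)$. Multiplying $e-e+e=e$ by $e$ and by $f$ shows that $\gamma_e(e(-e))=e$ and $\gamma_f(f(-e))=(fe)^\dagger$. Consequently,
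\[
et=e+_eef\in R_e,\qquad ft=fe+_f(fe)^\dagger\in R_f,
\]
that is, $ehe=e$ and $fhf=f$. By $(*)$, $eh$ and $fh$ are flat, and hence so is $hf$.

In $S_h$ we have $t=z+_hhf$, where $z=h(e-e)$ is idempotent. Since $t$ is invertible, the idempotent $\gamma_h(z)$ has a right inverse, so $z$ is neutral. Thus $h+_hhf=h+_ht\in R_h$, and $\pi(hf)\preceq h$ by Lemma~\ref{supp}-$3$. As $hf$ is flat, it is neutral in $S_h$ by Lemma~\ref{absorb}-$3$. Therefore $h+_ht+_hh=h$. Multiplying by $e$ and using that $eh$ is flat, we get $eh+_eet+_eeh=eh$. It follows that $e=\gamma_e(et)=\gamma_e(ef)$, as required.

$2.$ Let $a=sp$ and $e=\pi(a)=sps$. Multiplying $g+_gp=p$ by $e$ gives $e+_ea=a$. Multiplying $s+_gg=s$ by $a$ gives $e+_aa=e$. By $1$, $a=e$. Hence $sp=(sp)^-=ps$.
\end{proof}

The following formula takes the place of hypothesis \eqref{I}.

\begin{prop}\label{comp}
Let $a,b,c\in S$, $g=\pi(a)$, and $s=\pi(\sigma_a(b))$. Then
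\[
\sigma_a\sigma_b(c)=s+_s\sigma_{ab}(c)=g+_g\sigma_{ab}(c).
\]
\end{prop}
\begin{proof}
Put $q=\pi(ab)$. By Lemmas~\ref{inv} and \ref{supp}-$1$, $s=\pi(g+_gab)$. So $q\preceq s$ by Lemma~\ref{supp}-$3$, and $g+_gs=s$ by Lemma~\ref{absorb}-$1$. As $\sigma_{ab}(c)\in qS$, the second equality follows from Lemma~\ref{supp}-$4$.

Let $m=a\pi(b)\in R_q$ and
\[
k:=a\sigma_b(c)=m+_{ab}abc=m+_q\sigma_{ab}(c)=m+_s\sigma_{ab}(c).
\]
By Lemma~\ref{supp}, $\pi(\sigma_a\sigma_b(c))=\pi(a^\dagger+_gk)=\pi(g+_gk)\le s$. Since $sa\in R_s$, we get
\[
\sigma_a\sigma_b(c)=s(g+_ak)=s+_{sa}k=(sa)^\dagger+_sm+_s\sigma_{ab}(c).
\]
It remains to show that $\gamma_s(m)=\gamma_s(sa)$. Let $d=a^-a$ and $f=\pi(b)$. By Lemma~\ref{flat}, $+_{df}$ and $+_{dfd}$ agree. Multiplying by $a$, we see that $+_m$ and $+_{qa}$ agree on $qS$, so $\gamma_q(m)=\gamma_q(qa)$. Lemmas~\ref{absorb}-$3$ and \ref{supp}-$2$ now give $\gamma_s(m)=\gamma_s(qa)=\gamma_s(sa)$.
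\end{proof}

We say that $(S,\circ)$ is \emph{generalized inverse} if $efgh=egfh$ for all projections $e,f,g,h$. This holds for inverse semigroups, and for the multiplicative semigroup of a weak $\star$-brace \cite[Lemma 2.7 and Theorem 3.16]{LiWa25}.

\begin{theor}\label{main}
Let $S$ be a regular brace and $r$ its associated map.
\begin{enumerate}
\item If \eqref{P} holds, then $r$ is a solution.
\item If $(S,\circ)$ is generalized inverse and some solution on $S$ has first component $\sigma_a(b)$, then \eqref{P} holds.
\end{enumerate}
In particular, if $(S,\circ)$ is an inverse semigroup, then $r$ is a solution if and only if \eqref{P} holds.
\end{theor}
\begin{proof}
$1.$ Fix $a,b,c\in S$, and write $(u,v)=r(a,b)$ and $(l,m)=r(b,c)$. We must prove
\begin{align}
\sigma_a\sigma_b(c)&=\sigma_u\sigma_v(c),\label{Y1}\\
\rho_{\sigma_v(c)}(u)&=\sigma_{\rho_l(a)}(m),\label{Y2}\\
\rho_c\rho_b(a)&=\rho_m\rho_l(a).\label{Y3}
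\end{align}
As $uv=ab$, Proposition~\ref{comp} shows that both sides of \eqref{Y1} equal $\pi(u)+_{\pi(u)}\sigma_{ab}(c)$. The map associated to $S^{op}$ sends $(b^-,a^-)$ to $(\rho_b(a)^-,\sigma_a(b)^-)$. So \eqref{Y3} follows by applying ${}^-$ to \eqref{Y1} for $S^{op}$ and the triple $(c^-,b^-,a^-)$.

To prove \eqref{Y2}, put $t=a^-+b$, $g=\pi(b)$, $x=ga^-$, and $z=bc$. Then $l=b^\dagger+_gz$. Define
\[
y:=gt=x+_gb,\qquad k:=x+_gl=x+_bz,\qquad n:=x+_gz=y+_gl,
\]
and let $s=\pi(y)$ and $p=\pi(l)$. We show that the two sides of \eqref{Y2} are $k^-sn$ and $k^-pn$, and then that $sn=pn$.

First, $w:=\sigma_v(c)=t^-b(b^-t+c)=t^-(y+_bz)=t^-n=y^-n$. Also $yu^-=gtt^-a^-=x$ by \eqref{P}, so $x\in sS$. Thus
\[
\rho_w(u)=(u^-+w)^-y^-n=\left(y(u^-+w)\right)^-n=(x+_ysn)^-n.
\]
In $S_s$ we have $y=x+_ssb$ with $y,sb\in R_s$, whence $\gamma_s(y^\dagger+_sx)=(sb)^\dagger$. Therefore
\[
x+_ysn=x+_sy^\dagger+_sx+_ssz=x+_{sb}sz=sk,
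\]
and the left side of \eqref{Y2} is $k^-sn$.

Next, $\rho_l(a)=(g(a^-+l))^-l=k^-l$, and $lm=z$ by \eqref{P}. So the right side of \eqref{Y2} is
\[
k^-l(l^-k+m)=k^-(pk+_lz)=k^-(px+_pl+_pl^\dagger+_pz)=k^-(px+_pz)=k^-pn.
\]

By Lemma~\ref{supp}-$1$, $s=\pi(x+_gg)=\pi(y+_gg)$ and $p=\pi(g+_gz)$. Lemma~\ref{absorb}-$1$ and its dual give $g+_gp=p$ and $s+_gg=s$. Hence $sp=ps$ by Lemma~\ref{flat}. Using Lemma~\ref{supp}-$1$ in $S_s$ and in $S_p$, together with $g+_gl=l$, we obtain
\begin{align*}
\pi(sn)&=\pi(y+_ssl)=\pi(s+_ssl)=\pi(s(g+_gl))=sps=sp,\\
\pi(pn)&=\pi(py+_pl)=\pi(py+_pp)=\pi(p(y+_gg))=psp=sp.
\end{align*}
Thus $sn=spn=pn$, and \eqref{Y2} holds.

$2.$ Whatever the second component of the solution is, comparing first coordinates in the Yang-Baxter equation gives $\sigma_a\sigma_b(c)\in\sigma_a(b)S$. Let $g$ be a projection and $x,y\in R_g$. Choose $a=x^-$, $b=y$, and $c=y^-(y+_gx^\dagger+_gx)$, so that $\sigma_b(c)=x^\dagger+_gx$. Since $x\sigma_a(k)=x+_gk$ for $k\in gS$, we get
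\[
x=x+_gx^\dagger+_gx=x\,\sigma_a\sigma_b(c)\in(x+_gy)S.
\]
Hence $x+_gy\in R_g$.

Now let $x,y\in S$ be arbitrary, and put $e=\pi(x)$, $f=\pi(y)$, $h=\pi(x+y)$, and $g=efe$. Then $gx,gy\in R_g$, so $g(x+y)\in R_g$, that is, $ghg=g$. Permuting inner factors, we conclude that $ef=gf=ghgf=e(fehefe)f=ehf$. This is \eqref{Ppi}.
\end{proof}

The hypothesis on $(S,\circ)$ in the second part cannot be omitted.

\begin{ex}
Let $B=\{[ij]\mid i,j\in\{1,2\}\}$, with $[ij][kl]=[il]$ and $[ij]^-=[ji]$, and let $B'=\{[ij]'\}$ be a disjoint copy of $B$. Make $S=B\cup B'$ a regular $\star$-semigroup by letting every element of $B'$ act as a two-sided identity on $B$. Set $\iota[ij]=i$ and $\iota[ij]'=j$, and define
\[
x+[ij]=[\iota(x)\,j],\qquad x+[ij]'=[i\,\iota(x)]',\qquad -x=x.
\]
Then $(S,+)$ is a rectangular band, so \eqref{D} means $a(x+y)=ax+ay$. For $a\in B$, both sides equal $ay$. For $a\in B'$, it holds because left multiplication by $a$ only resets the first entry of the elements of $B'$. The associated map is
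\begin{gather*}
r([kl],[ij])=r([kl]',[ij])=([kj],[jj]),\\
r([kl],[ij]')=([kl],[lj]'),\qquad r([kl]',[ij]')=([kk]',[kj]').
\end{gather*}
Let $a,b,c$ have entries $kl$, $ij$, $mn$, respectively. Both sides of the Yang-Baxter equation send $(a,b,c)$ to
\[
\begin{array}{ll}
([kn],[nn],[nn])&\text{if }c\in B,\\
([kj],[jj],[jn]')&\text{if }b\in B,\ c\in B',\\
([kl],[ll]',[ln]')&\text{if }a\in B,\ b,c\in B',\\
([kk]',[kk]',[kn]')&\text{if }a,b,c\in B'.
\end{array}
\]
So $r$ is a solution, although \eqref{P} fails at $([11]',[22])$.
\end{ex}

\section{Inverse braces of Boolean type}

In this section, we describe the inverse braces whose associated map is a solution, and we identify the solutions that arise.

\medskip

Let $S$ be an inverse brace and $E$ the set of its multiplicative idempotents. Let $\le$ be the natural order of $(S,\circ)$, and put $\lambda_a(b)=-a+ab$. It is shown in \cite[Section 2]{CMMS22}, using only \eqref{D}, that $a(-b)=a-ab+a$ and that $\lambda$ is a homomorphism from $(S,\circ)$ to $\End(S,+)$. Replacing $b$ by $-b$, we obtain
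\begin{equation}\label{H}
ab=a-a+ab=ab-a+a,\qquad\text{and so}\qquad ab=a+\lambda_a(b).
\end{equation}
We set
\[
a^0:=a-a,\qquad \bar a:=\lambda_{\pi(a)}(a)=-\pi(a)+a,\qquad W:=\{w\in S\mid\pi(w)=w^0\}.
\]
The fact that additive idempotents lie in $E$, recovered below, is due to \cite{CMT26}.

\begin{lemma}\label{ib}
Let $S$ be an inverse brace, $a,b\in S$, $e\in E$, and $f$ an additive idempotent.
\begin{enumerate}
\item $(S,+)$ is a Clifford semigroup, $f\in E$, $e\le-e$, and $\pi(a)\le a^0=\pi(a)^0$.
\item $fa=f+a$, \ $(ab)^0=\lambda_a(b^0)\le a^0$, \ and \ $(ea)^0=e^0+a^0$.
\item $\bar a\in W$, \ $\bar a^0=a^0$, \ and \ $a=\pi(a)+\bar a=\pi(a)\bar a$.
\item $W$ is an inverse subsemigroup of $(S,\circ)$.
\end{enumerate}
\end{lemma}
\begin{proof}
$1.$ We have $e(-e)=e-e+e=e$, so $e\le-e$ and $(-e)e=e$. By \eqref{H}, $e=-e+e+e=e+e-e$. Hence $e-e=(-e+e)+(e-e)=-e+e$. Applying \eqref{H} to $a=\pi(a)a$ and $\pi(a)=aa^-$ shows that $a$ and $\pi(a)$ are $\mathcal H$-related in $(S,+)$. Therefore $a-a=\pi(a)^0=-a+a$, and $(S,+)$ is Clifford. Also $ee^0=e-e+e(-e)=e$, so $e\le e^0$. Taking $e=\pi(f)$ gives $f=ef=ee^0=e\in E$.

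$2.$ By \eqref{D} and \eqref{H}, $f(f+a)=fa$. For $g=(f+a)^0$, the same rule gives $gf=g(g+f)=g$. Thus $\pi(f+a)\le g\le f$, and $f+a=f(f+a)=fa$. By \eqref{H}, $(ab)^0=a^0+(ab)^0=\lambda_a(b)^0=\lambda_a(b^0)$. In particular, $(ea)^0=-e+a^0e=e^0+a^0$.

$3.$ Let $e=\pi(a)$. Clearly $\bar a^0=a^0$, and $e\bar a=e+\lambda_e\lambda_e(a)=e+\bar a=a$. So $a\le\bar a$ and $\bar aa^-=e$. It follows that $\bar a\,\lambda_{a^-}(-a)=\bar a+\lambda_e(-a)=a^0$. Hence $a^0\le\pi(\bar a)\le a^0$.

$4.$ Let $u,v\in W$. By $2$, $uv^0=u+(uv)^0=(uv)^0u$, so $\pi(uv)=(uv)^0u^0=(uv)^0$. Next, let $w=\overline{u^-}$ and $e=u^-u$, so that $u=w^-e$. Then
\[
u^0=\lambda_{w^-}(e^0)=\lambda_{w^-}(w^0)=(w^-w)^0=(w^-)^0.
\]
Hence $u=\pi(u)w^-=u^0w^-=w^-$, and $u^-\in W$.
\end{proof}

\begin{theor}\label{char}
For an inverse brace $S$, the following are equivalent:
\begin{enumerate}
\item $r$ is a solution;
\item $r'$ is a solution;
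\item \eqref{II} holds;
\item $W+W\subseteq W$;
\item $\pi(a+b)=\pi(a)+\pi(b)$ for all $a,b\in S$.
\end{enumerate}
In this case $r=r'$, and
\begin{equation}\label{ew}
ew=e+w=w+e\qquad\text{for all }e\in E,\ w\in W.
\end{equation}
\end{theor}
\begin{proof}
Each of $1$ and $2$ implies \eqref{P}, by Theorem~\ref{main}. So does $3$: multiply $a\pi(a^-+b)a^-=\pi(ab)$ on the right by $ab$. In turn, \eqref{P} implies $4$, since $(u+v)^0=\pi(u)\pi(v)\le\pi(u+v)\le(u+v)^0$ for $u,v\in W$.

Assume $4$. We first claim that
\begin{equation}\label{unitary}
e\in E,\quad w\in W,\quad e\le w,\quad e^0=w^0\quad\Longrightarrow\quad w=w^0.
\end{equation}
Put $d=e-w$ and $p=\pi(d)$. From $ew=e$ we get $e(-w)=e$ and $ed=e$, so $e\le p$. The element $z=\bar d+w=-p+e$ lies in $W$, and $pz=p-p+pe=e$. Hence $e=\pi(pz)=pz^0=p$. Thus $e-w=d=ed=e$, which gives $w=w^0$.

To prove \eqref{ew}, we may multiply $e$ and $w$ by $f=e^0+w^0$, and so assume $e^0=w^0=f$. Let $a=ew$, so that $\pi(a)=e$, and let $z=\bar aw^-\in W$. Then $ez=aw^-=e$, and $z^0=f$ by Lemma~\ref{ib}-$2$. By \eqref{unitary}, $z=f$. Hence $w=zw=\bar aw^-w\le\bar a$, and $w=f\bar a=\bar a$. Therefore $ew=a=e+w$. The same argument in $S^{op}$ gives $ew=w+e$.

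Let $e,e'\in E$ and $x=e+e'$. Then $ee'x=ee'$, so $ee'\le x\le\bar x$, and $(ee')^0=x^0$. By \eqref{unitary}, $\bar x=x^0$, so $x\in E$. Now \eqref{ew} yields
\begin{equation}\label{sum}
a+b=(\pi(a)+\pi(b))+(\bar a+\bar b)=(\pi(a)+\pi(b))(\bar a+\bar b).
\end{equation}
Hence $\pi(a+b)=(\pi(a)+\pi(b))(a+b)^0=\pi(a)+\pi(b)$, which is $5$.

Finally, assume $5$. By \eqref{D} and \eqref{H}, $e(e+e')=ee'=e'(e+e')$ for $e,e'\in E$. So
\begin{equation}\label{pipi}
\pi(a)\pi(a+b)=\pi(a)\pi(b)=\pi(b)\pi(a+b).
\end{equation}
This gives \eqref{Ppi}, and hence $1$. With $t=a^-+b$, it also gives $\pi(at)=\pi(ab)$ and $t^-a^-ab=t^-b$. So $3$ holds and $r=r'$, whence $2$.
\end{proof}

We say that an inverse brace is \emph{of Boolean type} if it satisfies these conditions. The next example explains the name.

\begin{ex}
A ring whose adjoint operation $a\circ b=a+a\cdot b+b$ gives an inverse semigroup is an inverse brace \cite{CMT26}. It is of Boolean type if and only if it is the direct product of a Boolean ring and a radical ring. Indeed, in such a product $\pi$ is the projection on the first factor. Conversely, if $\pi$ is additive, the ring is the additive direct sum of the subrings $E$ and $W$, which are Boolean and radical, respectively. Applying \eqref{ew} to the ring and to its opposite, which has the same $W$, gives $E\cdot W=W\cdot E=0$. In particular, the only field for which $r$ is a solution is $\mathbb F_2$.
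\end{ex}

If $S$ is of Boolean type, then $E=\pi(S)$ is closed under $+$ and $-$. Since $e\le-e\le e$, we have $-e=e$ for all $e\in E$, and so $(E,+)$ is commutative.

\begin{theor}\label{weak}
Let $S$ be an inverse brace of Boolean type.
\begin{enumerate}
\item $W$ is a weak brace, and $a\mapsto\bar a$ is a homomorphism from $S$ onto $W$.
\item With $a\oplus b:=\pi(a)\pi(b)(a+b)$, the structure $(S,\oplus,\circ)$ is a weak brace whose solution is $r$. In particular, \eqref{I} holds.
\end{enumerate}
\end{theor}
\begin{proof}
$1.$ As $\pi$ is additive, $W$ is closed under $+$ and $-$. It is then a weak brace by Lemma~\ref{ib}. By \eqref{sum}, $\overline{a+b}=\bar a+\bar b$. Moreover, $ab\le\bar a\bar b$, so $ab=\pi(ab)\bar a\bar b=\pi(ab)+\bar a\bar b$ by \eqref{ew}. Since $(ab)^0=(\pi(a)\bar ab)^0=\lambda_{\bar a}(b^0)=(\bar a\bar b)^0$, we get $\overline{ab}=\bar a\bar b$.

$2.$ The map $a\mapsto(\pi(a),\bar a)$ is injective. It sends $a\oplus b$ to $(\pi(a)\pi(b),\bar a+\bar b)$ and $-a$ to $(\pi(a),-\bar a)$. Thus $(S,\oplus)$ is isomorphic to an inverse subsemigroup of $(E,\circ)\times(W,+)$, the inverse of $a$ is $-a$, and $(-a)\oplus a=\pi(a)$. The elements $a(b\oplus c)$ and $ab\oplus(-a)\oplus ac$ both have image $(a\pi(b)\pi(c)a^-,\bar a(\bar b+\bar c))$. So $(S,\oplus,\circ)$ is a weak brace.

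By \eqref{pipi}, $a^-\oplus b=a^-a(a^-+b)=bb^-(a^-+b)$, so its associated map is $r$. In a weak brace $\sigma=\lambda$ is a homomorphism, which gives \eqref{I}.
\end{proof}

\section{Solutions beyond those of weak braces}

By Theorem~\ref{weak}, formula \eqref{map} produces no more solutions from inverse braces than from weak braces. In this section, we give a formula that does, and we show that none works for all inverse braces.

\medskip

Call a pair $(u,v)$ \emph{composable} if $u^-u=\pi(v)$. In a weak brace, $(u,v)=r(a,b)$ satisfies $uv=ab$, $\pi(u)=\pi(ab)$, and $v=u^-ab$. Hence it is composable, and $v^-v=(ab)^-ab$. If $r^{op}$ is the solution of the opposite weak brace, it is proved in \cite[Section 3]{CMMS22} that
\begin{equation}\label{cr}
r\,r^{op}r=r,\qquad r^{op}r\,r^{op}=r^{op},\qquad r\,r^{op}=r^{op}r,
\end{equation}
and that $r^{op}r(a,b)=(abb^-,a^-ab)$. In particular, $r$ is injective on composable pairs.

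\begin{theor}\label{new}
Let $S$ be an inverse brace of Boolean type, and define
\[
\tilde r(a,b):=\left(u,\ \bar u^-a\,\bar b\right),\qquad\text{where }u=-a+ab.
\]
\begin{enumerate}
\item $\tilde r$ is a solution, and it equals $r$ if $S$ is a weak brace.
\item $\tilde r$ and the corresponding map $\tilde r^{op}$ of $S^{op}$ satisfy \eqref{cr}. So $\tilde r$ is completely regular.
\item If $S$ is not a weak brace, then $\tilde r$ cannot be embedded in the solution of any weak brace.
\end{enumerate}
\end{theor}
\begin{proof}
$1.$ On $W\times W$, the map $\tilde r$ is the solution $r_W$ of the weak brace $W$. By Theorem~\ref{weak}, $(u,v)=\tilde r(a,b)$ implies $(\bar u,\bar v)=r_W(\bar a,\bar b)$.

For $x,y\in E$, put $x\triangleright y=\lambda_x(y)=x+xy\in E$ and $\beta(x,y)=(x\triangleright y,x)$. Since $(x\triangleright y)x=x(x+xy)=xy$, we have $\lambda_{x\triangleright y}\lambda_x=\lambda_x\lambda_y$. So $\triangleright$ is left self-distributive, which is the well-known condition for $\beta$ to be a solution on $E$. For $w\in W$, the map $x\mapsto wxw^-=\pi(wx)$ on $E$ preserves products. It also preserves sums, because $\pi(w(x+y))=\pi(wx)-w^0+\pi(wy)=\pi(wx)+\pi(wy)$. Hence it preserves $\triangleright$.

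Let $(u,v)=\tilde r(a,b)$ and $g=\pi(\bar a\bar b)$. From $ab=\pi(a)\bar ab$ and $\bar uv=g\pi(a)\bar a\bar b$, we obtain
\begin{equation}\label{uv}
\pi(u)=\pi(a)\triangleright\pi(\bar ab),\qquad \pi(\bar uv)=g\pi(a),\qquad \bar u\bar v=\bar a\bar b.
\end{equation}
For $T=(a,b,c)$, put $\bar T=(\bar a,\bar b,\bar c)$, $f=\pi(\bar a\bar b\bar c)$, and
\[
\theta(T)=\left(f\pi(a),\ f\pi(\bar ab),\ f\pi(\bar a\bar bc)\right).
\]
The element $f$ is unchanged by $\tilde r_{12}$ and $\tilde r_{23}$. Multiplying the first two equalities of \eqref{uv} by $f\le g$ gives $\theta\tilde r_{12}=\beta_{12}\theta$. Writing them for the pair $(b,c)$ and conjugating by $f\bar a$ gives $\theta\tilde r_{23}=\beta_{23}\theta$. Therefore the triples
\[
T_1=\tilde r_{12}\tilde r_{23}\tilde r_{12}(T),\qquad T_2=\tilde r_{23}\tilde r_{12}\tilde r_{23}(T)
\]
satisfy $\theta(T_1)=\theta(T_2)$ and $\bar T_1=\bar T_2=:(A,B,C)$.

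Write $r_W(\bar v,\bar c)=(w,C)$, so that $(A,B)=r_W(\bar u,w)$. Then $A^-A=\pi(B)$. As $\pi(w)\le\pi(\bar v)=\bar u^-\bar u$, we also have $B^-B=w^-w=\pi(C)$. Thus $f=\pi(A)=\pi(AB)$. If $T_i=(a',b',c')$, then $\pi(a')\le\pi(A)$, $\pi(b')\le A^-A$, and $\pi(c')\le(AB)^-AB$. Hence
\[
\theta(T_i)=\left(\pi(a'),\ A\pi(b')A^-,\ AB\pi(c')(AB)^-\right)
\]
determines $\pi(a')$, $\pi(b')$, and $\pi(c')$. Since $x=\pi(x)\bar x$ for all $x\in S$, we conclude that $T_1=T_2$.

$2.$ Put $\vartheta(a,b)=(g\pi(a),g\pi(\bar ab))$, with $g$ as above. By \eqref{ew} and the commutativity of $(E,+)$, the bar map and $\triangleright$ are the same for $S$ and $S^{op}$. So \eqref{uv} gives $\vartheta\tilde r=\beta\vartheta=\vartheta\tilde r^{op}$. For $(x,y)=\vartheta(a,b)$ we have $x^0=y^0$, whence $\beta^2(x,y)=(x,x\triangleright y)$ and $\beta^3(x,y)=\beta(x,y)$. As in $1$, a pair whose bar is composable is determined by its bar and its image under $\vartheta$. The claim thus follows from \eqref{cr} for $W$.

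$3.$ Choose $x\in E$ different from $y=x^0$. Then
\[
\tilde r(y,y)=(y,y),\qquad \tilde r(y,x)=(x,y),\qquad \tilde r(x,y)=\tilde r(x,x)=(y,x).
\]
If these relations held in the solution of a weak brace, the pairs $(y,y)$, $(x,y)$, and $(y,x)$ would be composable there, and hence so would $(x,x)$. Injectivity on composable pairs would give $x=y$.
\end{proof}

The class of inverse braces in Theorem~\ref{new} is the largest possible.

\begin{cor}
An inverse brace has a solution with first component $-a+ab$ if and only if it is of Boolean type.
\end{cor}
\begin{proof}
Only necessity remains. Let $u,v\in W$ and $z=\lambda_u(v)$, so that $z^0=\pi(uv)$. Then $z=\lambda_{z^0}(z)=\lambda_u\lambda_v\lambda_{(uv)^-}(z)$. By the first coordinate of the Yang-Baxter equation, $z=\lambda_z(x)$ for some $x$. Hence $\bar z=\lambda_{\pi(z)}\lambda_z(x)=z$, and $z\in W$. Taking $v=u^-w$ gives $-u+w\in W$ for all $u,w\in W$. The choice $w=u^0$ shows that $-u\in W$, and so $W+W\subseteq W$.
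\end{proof}

Changing both components does not help either. The next result excludes, in particular, every formula built from the four operations of an inverse brace.

\begin{theor}
It is impossible to assign a solution $\Phi_S$ to every inverse brace $S$ so that $\Phi_S=r$ whenever $S$ is a brace, and $(\varphi\times\varphi)\Phi_S=\Phi_T(\varphi\times\varphi)$ for every injective homomorphism $\varphi:S\to T$.
\end{theor}
\begin{proof}
In this proof, all symbols denote the usual operations of $\mathbb C$. Every subfield of $\mathbb C$ is an inverse brace, with addition $(x,y)\mapsto x+y-1$ and its own multiplication. Suppose that the assignment exists, and let $\Phi=\Phi_{\mathbb C}$. Then $\Phi(x,y)\in\mathbb Q(x,y)^2$ for all $x,y$.

Let $x,y$ be algebraically independent over $\mathbb Q$. The rational functions of $x,y$ that are defined at $(1,1)$, with value $1$, form a brace containing $x$ and $y$. Hence
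\begin{equation}\label{generic}
\Phi(x,y)=\left(1-x+xy,\ \frac{xy}{1-x+xy}\right).
\end{equation}
These two components generate $\mathbb Q(x,y)$, so they are again algebraically independent.

Take algebraically independent $t,c$, and put $a=1+t$, $b=t/a$, and $A=1+t(c-1)$. Applying $\Phi_{23}$, $\Phi_{12}$, and $\Phi_{23}$ in turn to $(a,b,c)$ gives
\[
\left(a,\frac{1+tc}{a},\frac{tc}{1+tc}\right),\quad
\left(A,\frac{1+tc}{A},\frac{tc}{1+tc}\right),\quad
\left(A,1-\frac1A,\frac{c}{c-1}\right).
\]
Here \eqref{generic} applies at each step, because the pair acted on generates $\mathbb Q(t,c)$.

Let $(u,v)=\Phi(a,b)\in\mathbb Q(t)^2$. By the Yang-Baxter equation, there is $w$ with
\[
\Phi(v,c)=\left(w,\frac{c}{c-1}\right),\qquad \Phi(u,w)=\left(A,1-\frac1A\right).
\]
If $v\notin\mathbb Q$, then \eqref{generic} gives $vc/(1-v+vc)=c/(c-1)$, which is absurd. So $v\in\mathbb Q$ and $w\in\mathbb Q(c)$. The element $A\in\mathbb Q(u,w)$ lies in neither $\mathbb Q(t)$ nor $\mathbb Q(c)$, so $u,w\notin\mathbb Q$. Thus $u$ and $w$ are algebraically independent. Then so are $A$ and $1-1/A$, a contradiction.
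\end{proof}

\end{document}
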